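\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Li}{\mathop{\rm Li}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{\textbf{Entanglement entropy in UV modified theories without Lorentz symmetry: the exact coefficient for an arbitrary dispersion relation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the vacuum entanglement entropy across a plane for a free scalar field with a general dispersion relation $\omega^2=F({\bf p}^2)$. For each transverse mode the entropy is an integral over momentum scales. A scale at which the local dynamical exponent equals $z$ contributes
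\[
\kappa(z)=\frac{z^2}{8}+\frac1{24}-\frac1{4\pi^2}\Li_2\Big(\cos^2\frac{\pi z}{2}\Big)
\]
per unit of $\ln p$. We prove this with an error controlled by the total variation of the exponent alone, and extend it to all R\'enyi indices $n>1/2$. The heat kernel formula conjectured by Nesterov and Solodukhin amounts to $\kappa=z/6$, which for $z>0$ holds only at $z=1$. We also obtain the logarithmic term in four dimensions for every positive polynomial $F$, the leading divergence for exponential $F$, and a sharp criterion for UV finiteness in two dimensions.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Higher spatial derivatives improve the ultraviolet (UV) behavior of a field theory without introducing ghosts, at the price of Lorentz invariance \cite{Horava}. The simplest theories of this kind are free scalar fields with the Euclidean inverse propagator
\begin{equation}\label{prop}
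G^{-1}(p_0,{\bf p})=p_0^2+F({\bf p}^2)\,.
\end{equation}
Their behavior at momentum ${\bf p}^2=q$ is described by the local dynamical exponent
\begin{equation}\label{Z}
Z(q)=\frac{qF'(q)}{F(q)}\,.
\end{equation}
For $F=q+q^z/M^{2z-2}$ with $z>1$, it runs from $1$ in the infrared to $z$ in the UV. These theories have an ordinary Hamiltonian and a vacuum state, so one may ask how the entanglement entropy \cite{BKLS} of this state depends on $F$.

Nesterov and Solodukhin \cite{NS} proposed a general answer, which is also presented in the review \cite{Review}. For a plane $\Sigma$ of area $A(\Sigma)$ in $d$ spacetime dimensions it reads
\begin{equation}\label{NS}
\begin{gathered}
S_{NS}=\frac{A(\Sigma)}{12\,(4\pi)^{(d-2)/2}}\int_{\epsilon^2}^\infty\frac{ds}{s}\,P_{d-2}(s)\,,\\
P_l(s)=\frac1{\Gamma(l/2)}\int_0^\infty dq\,q^{l/2-1}e^{-sF(q)}\,.
\end{gathered}
\end{equation}
This is the expression they derived for the Lorentz invariant operator $F(\Box)$, so it would make the entropy blind to the breaking of Lorentz symmetry. For the theories (\ref{prop}) it rests on a conjectured form of the heat kernel on a cone. In two dimensions $P_0(s)=e^{-sF(0)}$. If the proper time cutoff is traded for a momentum cutoff by $\epsilon^{-2}=F(\Lambda^2)$, the proposal becomes
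\begin{equation}\label{NS2}
S_{NS}=\int_0^\Lambda\frac{dp}{p}\,\frac{Z(p^2)}{6}+O(1)\,.
\end{equation}

Later work has not settled the question. The same coefficient, $z/6$ per entangling point, was obtained for an interval from a tensor network (cMERA) argument \cite{HMV}. Exact results are known for $z=1$ \cite{CW,CC} and for $z=2$, where the vacuum wave functional is local \cite{BBW}. Another linear law was proposed in \cite{Basak}, for massless states which the authors distinguish from the Fock vacuum. Other exponents have been studied numerically, both for $z>1$ \cite{MM,KBM} and for $z<1$ \cite{NR}. The closest analytic result is that of Unanyan and Fleischhauer \cite{UF}. They bounded the entropy of a harmonic chain from below by a classical mutual information and evaluated the latter by means of Toeplitz determinants (see also \cite{NR}). For a critical chain their bound is quadratic in $z$, which already speaks against a linear law, but it does not determine the entropy. To our knowledge the von Neumann coefficient has not been found for general $z$, even for a pure power law.

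Here we find it for a general $F$. We prove that (\ref{NS2}) must be replaced by
\begin{equation}\label{intro}
S=\int_0^\Lambda\frac{dp}{p}\,\kappa\big(Z(p^2)\big)+O(1)\,,\qquad
\kappa(z)=\frac{z^2}{8}+\frac1{24}-\frac{\Li_2\big(\cos^2\frac{\pi z}{2}\big)}{4\pi^2}\,,
\end{equation}
where the remainder is bounded in terms of the total variation of $Z$ and nothing else. For $z=1,2,3,4$ the coefficient equals $\frac16,\frac12,\frac76,2$. In higher dimensions the same formula applies to each transverse mode.

We work with the vacuum state directly and do not use a conical space. Section~2 defines the entropy and the cutoff. The second R\'enyi entropy is computed in Section~3. Section~4 gives the general result, and Section~5 applies it to UV divergences in two and four dimensions. Some integrals are evaluated in Appendix~A, and the operator estimates which complete the proof are given in Appendix~B.

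\section{Entanglement entropy}

\subsection{The correlator method}

The Hamiltonian is $H=\frac12\int(\pi^2+\psi F(\Delta_x)\psi)$ with $\Delta_x=-\partial_i^2$, and $\Sigma$ is the plane $x=0$. Modes with different momentum ${\bf k}$ along $\Sigma$ decouple. The R\'enyi entropy $(1-n)^{-1}\ln\Tr\rho^n$ is therefore
\begin{equation}\label{modes}
S_n=A(\Sigma)\int\frac{d^{d-2}k}{(2\pi)^{d-2}}\,S_n[\omega_k]\,,\qquad \omega_k(p)=\sqrt{F(p^2+k^2)}\,,
\end{equation}
where $S_n[\omega]$ is the entropy of the half-line $x>0$ for a field on a line with dispersion $\omega(p)$. We write $S=S_1$.

Let $\Pi$ be the projector on functions supported at $x>0$. For a function $f(p)$, let $T(f)=\Pi f\Pi$, acting on the range of $\Pi$. The vacuum is Gaussian, and its correlators on the half-line are $\langle\psi\psi\rangle=\frac12T(1/\omega)$ and $\langle\pi\pi\rangle=\frac12T(\omega)$. Denote the eigenvalues of $T(1/\omega)T(\omega)$ by $4\nu_j^2$. The entropy is given by the standard formula \cite{BKLS,CH}
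\begin{equation}\label{def}
S_n[\omega]=\sum_j s_n(\nu_j)\,,\qquad
s_n(\nu)=\frac1{n-1}\ln\Big[\big(\nu+\tfrac12\big)^n-\big(\nu-\tfrac12\big)^n\Big]\,,
\end{equation}
with $n=1$ understood as a limit. It is unchanged when $p$ or $\omega$ is multiplied by a constant.

We use the Laplace transform in $x$, with variable $\lambda=ip$. The range of $\Pi$ then becomes the Hardy space of the half-plane $\Re\lambda>0$. If $f$ is bounded and analytic there, then for every bounded $g$
\begin{equation}\label{WH}
T(gf)=T(g)T(f)\,,\qquad T(\bar fg)=T(\bar f)T(g)\,.
\end{equation}

\subsection{The UV cutoff and the running exponent}

Put $u=\ln p$ and introduce the running exponent and its total variation,
\begin{equation}\label{zeta}
\zeta(u)=\frac{d\ln\omega(e^u)}{du}\,,\qquad V=\Var\zeta=\int_{-\infty}^\infty|d\zeta(u)|\,.
\end{equation}
We call an even positive function $\omega$ {\it admissible} if $\ln\omega(e^u)$ is absolutely continuous, $\zeta$ is integrable, and $V<\infty$. Jumps of $\zeta$ are allowed, and we take $\zeta$ to be right-continuous. Note that $|\zeta|\le V/2$.

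An admissible $\omega$ tends to a constant at large $p$. A constant dispersion describes an unentangled vacuum, so this condition acts as a UV cutoff. Unless stated otherwise we use the regularization
\begin{equation}\label{cutoff}
F(q)\ \to\ F\big(\min(q,\Lambda^2)\big)\,,
\end{equation}
for which
\begin{equation}\label{zetak}
\zeta_k=\frac{p^2}{p^2+k^2}\,Z(p^2+k^2)\quad\text{if } p^2+k^2<\Lambda^2\,,\qquad \zeta_k=0\quad\text{otherwise}.
\end{equation}
This is admissible for $k>0$ whenever $Z$ has bounded variation on $[0,\Lambda^2]$. For $k=0$ one also needs $Z(q)/q$ to be integrable at $q=0$, as it is for a smooth $F$ with a mass gap.

A lattice cutoff is another special case. Consider a chain with spacing $a$ and momentum $\theta/a$, and set $\xi=(2-a\lambda)/(2+a\lambda)$. Then $\xi=e^{-i\theta}$ corresponds to $p=\frac2a\tan\frac\theta2$. Up to normalization, the map $f(\xi)\mapsto f(\xi(\lambda))/(2+a\lambda)$ is unitary. It carries multiplication operators to multiplication operators, and the span of $\xi^j$, $j\geq0$, onto the range of $\Pi$. Half of the chain therefore has exactly the same spectrum $\nu_j$ as the continuum theory with the substitution
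\begin{equation}\label{lattice}
p^2\ \to\ \frac4{a^2}\sin^2\frac\theta2=\frac{p^2}{1+a^2p^2/4}\,.
\end{equation}

\section{Second R\'enyi entropy}

We begin with $n=2$. Here $s_2=\ln2\nu$, so the entropy is a determinant,
\begin{equation}
S_2[\omega]=\tfrac12\ln\det T(1/\omega)T(\omega)\,.
\end{equation}
Its evaluation is the operator form of the strong Szeg\H o theorem, which was applied to harmonic chains in \cite{UF}. We need the answer in terms of $\zeta$.

For $\Re\lambda>0$ define
\begin{equation}\label{h}
\ln h(\lambda)=\frac12\ln\omega(0)+\frac1\pi\int dv\,\zeta(v)\arctan(\lambda e^{-v})\,.
\end{equation}
For $|\lambda|=e^u$, the real and imaginary parts of the arctangent are bounded in modulus by $\frac\pi2$ and $\frac12\ln\coth\frac{|u-v|}2$ respectively. Hence $\ln h$ is bounded and analytic. At $\lambda=\pm ie^u$ the arctangent equals $\frac\pi2{\bf 1}_{u>v}\pm\frac i2\ln\coth\frac{|u-v|}2$, so on the boundary
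\begin{equation}\label{phase}
h\bar h=\omega\,,\qquad U\equiv h/\bar h=e^{\pm i\varphi(u)}\,,\qquad
\varphi(u)=\frac\pi2\int dv\,w(u-v)\,\zeta(v)\,.
\end{equation}
The last formula is Bode's relation between gain and phase \cite{Bode}. The kernel $w$ is a probability density. It and its Fourier transform are
\begin{equation}\label{w}
w(u)=\frac2{\pi^2}\ln\coth\frac{|u|}2=\frac4{\pi^2}\sum_{l=1,3,\dots}\frac{e^{-l|u|}}{l}\,,\qquad
\hat w(t)=\frac{\tanh(\pi t/2)}{\pi t/2}\,.
\end{equation}

With $B=T(\ln h)$, the rules (\ref{WH}) give
\begin{equation}\label{comm}
T(1/\omega)T(\omega)=T(\bar h)^{-1}T(h)^{-1}T(\bar h)T(h)=e^{-B^*}e^{-B}e^{B^*}e^{B}\,.
\end{equation}
We apply the Helton--Howe--Pincus formula \cite{HH}: if $X,Y$ are bounded and $[X,Y]$ is of trace class, then $e^Xe^Ye^{-X}e^{-Y}-1$ is of trace class and $\det e^Xe^Ye^{-X}e^{-Y}=e^{\Tr[X,Y]}$.

In our case $[B^*,B]=\Pi(\ln h)(1-\Pi)(\overline{\ln h})\Pi$ is a positive operator. If $\ln h=\sum_l f_l\xi^l$, its trace is $\sum_l l|f_l|^2$, which is $1/\pi$ times the Dirichlet integral of $\ln h$. This integral is conformally invariant, and we compute it in the strip $\ln\lambda=u+iy$, $|y|<\pi/2$. From (\ref{h}),
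\[
\frac{d\ln h}{d\ln\lambda}=\frac1{2\pi}\int\frac{\zeta(v)\,dv}{\cosh(u+iy-v)}
=\int\frac{dt}{2\pi}\,e^{itu}\,\frac{\hat\zeta(t)\,e^{-ty}}{2\cosh(\pi t/2)}\,.
\]
Integrating the squared modulus over $u$ and $y$ gives $\frac\pi4\int\frac{dt}{2\pi}|\hat\zeta|^2\hat w$, which is finite. Thus
\begin{equation}\label{S2}
S_2[\omega]=\frac18\int du\,dv\;\zeta(u)\,w(u-v)\,\zeta(v)\,.
\end{equation}
Since $\int du\,(\zeta(u+v)-\zeta(u))^2\le|v|V^2$, this expression is nearly local in the scale $u$:
\begin{equation}\label{S2loc}
0\le\frac18\int\zeta^2du-S_2[\omega]=\frac1{16}\int du\,dv\;w(v)\big(\zeta(u+v)-\zeta(u)\big)^2\le CV^2 .
\end{equation}

\section{The entropy for an arbitrary dispersion relation}

\subsection{The entanglement spectrum}

By (\ref{WH}) we have $T(U)=T(\bar h)^{-1}T(h)$ and $T(\bar U)=T(\bar h)T(h)^{-1}$. Conjugating (\ref{comm}) by $T(h)$ therefore turns it into the inverse of
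\begin{equation}\label{Hankel}
T(U)T(\bar U)=1-{\cal H}{\cal H}^*\,,\qquad {\cal H}=\Pi\,U\,(1-\Pi)\,.
\end{equation}
The Hankel operator $\cal H$ is familiar from the theory of correlations between the past and the future of a stationary process \cite{Peller}.

We pass to the Mellin representation, which was used for $z=1$ in \cite{CW} and for general Hankel operators in \cite{Yafaev}. Represent a function on the imaginary axis by the pair $e^{u/2}f(\pm ie^u)$. In these variables $U={\rm diag}(e^{i\varphi},e^{-i\varphi})$. Functions on $x>0$ are superpositions of $x^{-1/2-it}$ with real $t$. The Laplace transform of this power is proportional to $\lambda^{-1/2+it}$, and hence to the pair $e^{itu}(e^{-i\pi/4}\alpha(t),\,e^{i\pi/4}\beta(t))$, where
\begin{equation}
\begin{gathered}
\alpha(t)=\beta(-t)=(1+e^{2\pi t})^{-1/2}\,,\qquad \alpha^2+\beta^2=1\,,\\
{\cal G}(t)\equiv2\alpha(t)\beta(t)=\frac1{\cosh\pi t}\,.
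\end{gathered}
\end{equation}
From now on $\alpha,\beta,\cal G$ also denote the corresponding functions of the operator $D=-i\partial_u$. The isometries
\[
W=\begin{pmatrix}e^{-i\pi/4}\alpha\\ e^{i\pi/4}\beta\end{pmatrix},\qquad
W'=\begin{pmatrix}e^{i\pi/4}\beta\\ e^{-i\pi/4}\alpha\end{pmatrix}
\]
satisfy $WW^*=\Pi$ and $W'W'^*=1-\Pi$. Hence ${\cal H}=-WKW'^*$, where
\begin{equation}\label{K}
K=-W^*UW'=-i\,\alpha\,e^{i\varphi}\beta+i\,\beta\,e^{-i\varphi}\alpha
\end{equation}
is a self-adjoint operator on $L^2(\mathbb R,du)$. It is of trace class (Appendix~B), and $\|K\|<1$ because (\ref{Hankel}) is invertible. Its eigenvalues $\sigma_j$ determine the entanglement spectrum:
\begin{equation}\label{nu}
4\nu_j^2=\frac1{1-\sigma_j^2}\,.
\end{equation}

\subsection{Scaling arguments and their limitation}

This subsection only motivates what follows. Suppose that $\zeta=z$ on a long interval of $u$, of length $L=\ln(\Lambda/m)$. Inside the interval $\varphi\simeq\pi z/2$, and $K$ acts on plane waves as multiplication by
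\begin{equation}\label{band}
\sigma(t)=\frac{\sin(\pi z/2)}{\cosh\pi t}\,,
\end{equation}
with the density of states $L\,dt/2\pi$. A similar spectrum occurs for defects in fermionic chains \cite{EP}. If one inserts (\ref{band}) in (\ref{def}), the entropy comes out periodic in $z$ and vanishes at $z=2$. This is wrong, as a simple example shows.

Take $\omega=(p^2+m^2)/(p^2+\Lambda^2)$, a regularized $z=2$ theory. For $x\ne x'$ the kernels of $1/\omega$ and $\omega$ are
\[
\frac{\Lambda^2-m^2}{2m}\,e^{-m|x-x'|}\qquad\text{and}\qquad-\frac{\Lambda^2-m^2}{2\Lambda}\,e^{-\Lambda|x-x'|}\,.
\]
The operator $T(1/\omega)T(\omega)-1=-\Pi\,\omega^{-1}(1-\Pi)\,\omega\,\Pi$ then has rank one and trace $(\Lambda-m)^2/4m\Lambda$. There is a single entangled mode, and
\begin{equation}\label{z2}
2\nu=\frac{\Lambda+m}{2\sqrt{m\Lambda}}\,,\qquad S_n=\frac12\ln\frac\Lambda m+O(1)\,.
\end{equation}
Thus a few eigenvalues of $K$ may lie exponentially close (in $L$) to $\pm1$. They are invisible in the density of states, and yet they contribute at order $L$.

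We do not need to locate these eigenvalues. At large $\nu$ every $s_n(\nu)$ equals $\ln\nu$ plus a bounded term, so they contribute equally to all R\'enyi entropies. Their contribution is therefore already contained in the exact formula (\ref{S2}), and the density of states should be used only for the difference $S_n-S_2$.

\subsection{The general result}

From (\ref{def}) and (\ref{nu}) we obtain the exact identity
\begin{equation}\label{g}
S_n[\omega]=S_2[\omega]+\Tr g_n(K)\,,\qquad
g_n(\sigma)=\frac1{n-1}\ln\frac{(1+\gamma)^n-(1-\gamma)^n}{2^n\gamma}\,,
\end{equation}
where $\gamma=\sqrt{1-\sigma^2}$. The function $g_n$ is even in $\gamma$ and so has no singularity at $\sigma=\pm1$. Define
\begin{equation}\label{kappa}
I_n(b)=\int_{-\infty}^\infty\frac{dt}{2\pi}\;g_n\Big(\frac b{\cosh\pi t}\Big)\,,\qquad
\kappa_n(z)=\frac{z^2}8+I_n\Big(\sin\frac{\pi z}2\Big)\,.
\end{equation}
Our main result is the following.

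\medskip
\noindent{\it For each $\frac12<n<\infty$ there is a constant $C_n$, depending only on $n$, such that every admissible dispersion relation satisfies}
\begin{equation}\label{main1}
\Big|\,S_n[\omega]-S_2[\omega]-\int du\;I_n\Big(\sin\frac{\pi\zeta(u)}2\Big)\Big|\le C_nV\,,
\end{equation}
{\it with $S_2$ given by (\ref{S2}), and consequently}
\begin{equation}\label{main2}
\Big|\,S_n[\omega]-\int du\;\kappa_n\big(\zeta(u)\big)\Big|\le C_nV(1+V)\,.
\end{equation}
{\it Moreover, any two admissible dispersion relations $\omega$, $\tilde\omega$ satisfy}
\begin{equation}\label{main3}
\big|S_n[\omega]-S_n[\tilde\omega]\big|\le C_n(1+V+\tilde V)\Big(\int|\zeta-\tilde\zeta|\,du+\Var(\zeta-\tilde\zeta)\Big)\,.
\end{equation}

\medskip
Inequalities (\ref{main1}) and (\ref{main3}) are proved in Appendix~B, and (\ref{main2}) follows from (\ref{main1}) and (\ref{S2loc}). The exponent need not vary slowly or monotonically, and the error does not grow with the range of scales involved.

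\subsection{The coefficients}

The integrals (\ref{kappa}) are evaluated in Appendix~A. For the von Neumann entropy we find
\begin{equation}\label{kappa1}
\kappa(z)\equiv\kappa_1(z)=\frac{z^2}{8}+\frac1{24}-\frac1{4\pi^2}\Li_2\Big(\cos^2\frac{\pi z}{2}\Big)\,,
\end{equation}
and for integer $n\ge2$
\begin{equation}\label{kappan}
\kappa_n(z)=\frac{z^2}8-\frac1{2\pi^2(n-1)}\sum_{j=1}^{n-1}\arcsin^2\Big(\sin\frac{\pi z}2\,\cos\frac{\pi j}n\Big)\,.
\end{equation}
For integer $z$ both formulas reduce to
\begin{equation}
\kappa_n(z)=\frac{z^2}8\quad(z\text{ even})\,,\qquad
\kappa_n(z)=\frac{z^2-1}8+\frac{n+1}{12n}\quad(z\text{ odd})\,.
\end{equation}
At $z=1$ this is the conformal value \cite{CW,CC}, and at $z=2$ it agrees with (\ref{z2}).

Let us compare $\kappa(z)$ with $z/6$. Put $b=|\sin\frac{\pi z}2|$. Equation (\ref{I1p}) and the inequality $2b\ln(1/b)\le1-b^2$ give
\[
\Big|\kappa'(z)-\frac z4\Big|=\frac{b\ln(1/b)}{2\pi\sqrt{1-b^2}}\le\frac1{4\pi}<\frac1{12}\,.
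\]
Thus $\kappa'>\frac16$ for $z\ge1$, and $\kappa'<\frac16$ for $0\le z\le\frac13$. For $\frac13\le z<1$, equation (\ref{kappa1}) shows directly that $\kappa-\frac z6<\frac1{24}(3z-1)(z-1)\le0$. Since $\kappa(0)=0$ and $\kappa(1)=\frac16$, we conclude that
\begin{equation}\label{compare}
\kappa(z)<\frac z6\quad\text{for }0<z<1\,,\qquad \kappa(z)>\frac z6\quad\text{for }z>1\,.
\end{equation}

\section{UV divergences}

\subsection{Two dimensions}

For $d=2$ there is no transverse momentum, and $\zeta=Z(p^2)$ below the cutoff. Then (\ref{main2}) is the formula (\ref{intro}). If $F$ is a sum of non-negative powers with positive coefficients and $F(0)>0$, then $Z$ increases from $0$ to the highest power $z$. In this case $V\le2z$, and the remainder is bounded uniformly in the cutoff and in all the couplings. The same holds on the lattice (\ref{lattice}), where $\zeta$ is the product of an increasing function bounded by $z$ and the factor $(1+a^2p^2/4)^{-1}$.

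\medskip
\noindent{\it Example 1. A single exponent.} For $F=(q+m^2)^z$ with any real $z>0$,
\begin{equation}\label{ex1}
S_n=\kappa_n(z)\ln\frac\Lambda m+O(1)\,,\qquad \Lambda\geq m\,,
\end{equation}
and on the lattice the same formula holds with $\Lambda=1/a$. By contrast, $S_{NS}=\frac16\ln(1/\epsilon m^z)+O(1)$. In view of (\ref{compare}), the coefficients of $\ln m$ at fixed cutoff differ for every $z\ne1$. No relation between $\epsilon$ and $\Lambda$ can remove this difference, so (\ref{NS}) is not the entanglement entropy of the vacuum of (\ref{prop}).

A likely origin of the discrepancy is the following. In \cite{NS} the heat kernel on the branched cover is factorized as if $\partial_\tau^2$ and $\Delta_x$ could be diagonalized together. Around a branch point, translations in $\tau$ and $x$ fail to commute even though their generators commute as differential operators. This is Nelson's example \cite{RS}.

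\medskip
\noindent{\it Example 2. A UV modified relativistic field.} Let $F=m^2+q+q^z/M^{2z-2}$ with $z>1$ and $m\le M\le\Lambda$. The exponent $Z$ approaches the three values $0,1,z$ exponentially fast in $u$, and $\kappa$ is locally Lipschitz. Hence
\begin{equation}
S=\frac16\ln\frac Mm+\kappa(z)\ln\frac\Lambda M+O(1)\,,
\end{equation}
with a bound on the remainder that depends only on $z$.

\medskip
\noindent{\it Example 3. Slowly growing $F$.} Let $Z$ have bounded variation on the whole half-line, so that $V$ is bounded uniformly in $\Lambda$. By (\ref{I1p}), $I_1$ is non-negative and bounded, and $I_1(b)\simeq b^2\ln(1/|b|)/2\pi^2$ at small $b$. Thus $\kappa(z)$ lies between two positive multiples of $z^2\ln(2+1/|z|)$. It follows that {\it the entropy stays bounded as $\Lambda\to\infty$ if and only if}
\begin{equation}\label{finite}
\int^\infty\frac{dq}q\;Z(q)^2\,\ln\Big(2+\frac1{|Z(q)|}\Big)<\infty\,.
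\end{equation}
This fails for every power law. It holds for the unbounded function $F=m^2\ln(2+q/m^2)$, for which (\ref{NS}) diverges.

\subsection{Higher dimensions}

Suppose that $Z\ge0$ everywhere and that $Z(q)\ge z_*$ for $\Lambda^2/4\le q\le\Lambda^2$. By (\ref{zetak}), $\zeta_k\ge\frac45z_*$ when $k\le\Lambda/4$ and $\Lambda/2\le p\le3\Lambda/4$. Since $w>0$, and $g_1\ge0$ by (\ref{g1}), equations (\ref{modes}) and (\ref{S2}) give
\begin{equation}\label{lower}
S\ge S_2\ge c_d\,z_*^2\,A(\Sigma)\,\Lambda^{d-2}\,,
\end{equation}
where $c_d>0$ depends only on $d$. The qualitative conclusion of \cite{NS}, that rapid growth of $F$ cannot make the entropy finite, is therefore correct. At a fixed momentum cutoff, faster growth only raises this bound.

We now take $d=4$, where $S_n=\frac{A(\Sigma)}{4\pi}\int_0^{\Lambda^2}dk^2\,S_n[\omega_k]$.

\medskip
\noindent{\it Example 4. Polynomial $F$.} Let $F=a_zq^z+a_{z-1}q^{z-1}+\dots$ be any polynomial of degree $z\geq1$ which is positive for $q>0$, and put $q_*=a_{z-1}/(za_z)$. We show that, as $\Lambda\to\infty$,
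\begin{equation}\label{log4}
S_n=\frac{A(\Sigma)}{4\pi}\Big(c_n(z)\,\Lambda^2-\kappa_n(z)\,q_*\ln\Lambda+O(1)\Big)\,.
\end{equation}
The constant $c_n(z)$ is specific to the regularization (\ref{cutoff}), but it does not depend on the coefficients of $F$.

For $0<y\le1$ let $\Phi(y)$ be the entropy of $\omega=\min(p^2+y,1)^{z/2}$. By (\ref{main2}),
\[
\Phi(y)=\tfrac12\kappa_n(z)\ln(1/y)+O(1)
\]
uniformly in $y$. Set $c_n(z)=\int_0^1\Phi\,dy$. We compare $F$ with $\tilde F=a_z(q+q_*)^z$ and split the $k$-integral at a fixed, sufficiently large $k_0$.

Consider first $k\ge k_0$. The function $\ln(F/\tilde F)$ is analytic in $1/q$ and of order $q^{-2}$. Below the cutoff, $\zeta_k-\tilde\zeta_k$ and its $u$-derivative are therefore $O(p^2/(p^2+k^2)^3)$, and the jump at the cutoff is $O(\Lambda^{-4})$. By (\ref{main3}), replacing $F$ by $\tilde F$ changes $S_n[\omega_k]$ by $O(k^{-4})$ and its integral by $O(1)$. For $\tilde F$ we rescale $p$ and obtain
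\[
\int_{k_0^2}^{\Lambda^2}dk^2\;\Phi\Big(\frac{k^2+q_*}{\Lambda^2+q_*}\Big)
=c_n(z)\Lambda^2-(k_0^2+q_*)\,\kappa_n(z)\ln\Lambda+O(1)\,.
\]
For $k<k_0$, equations (\ref{zetak}) and (\ref{main2}) give $S_n[\omega_k]=\kappa_n(z)\ln\Lambda+O(1+\ln(k_0/k))$. This region contributes $k_0^2\,\kappa_n(z)\ln\Lambda+O(1)$. The sum of the two contributions is (\ref{log4}).

For $F=q+m^2$ we recover the known term $-\frac{A(\Sigma)}{24\pi}m^2\ln\Lambda$ \cite{HW}. For $F=q+q^2/m^2$, with $\epsilon\simeq m/\Lambda^2$, the logarithmic term is
\begin{equation}
S_{\log}=\frac{A(\Sigma)}{32\pi}\,m^2\ln(m\epsilon)\,,
\end{equation}
whereas (\ref{NS}) gives $48\pi$ in the denominator \cite{NS}. For $z=3$, the exponent of Ho\v rava gravity, we obtain $S_{\log}=-\frac{7A(\Sigma)}{72\pi}\frac{a_2}{a_3}\ln\Lambda$.

\medskip
\noindent{\it Example 5. Exponential $F$.} For $F=m^2e^{q/M^2}$ the exponent $\zeta_k=p^2/M^2$ grows up to the value $Y=(\Lambda^2-k^2)/M^2$ and then drops to zero, so $V=2Y$. From (\ref{S2}) and (\ref{w}),
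\[
S_2[\omega_k]=\frac{Y^2}{32}\int dv\,w(v)\,e^{-2|v|}
=\frac{Y^2}{4\pi^2}\sum_{l=1,3,\dots}\frac1{l(l+2)}=\frac{Y^2}{8\pi^2}\,.
\]
Since $|I_n(b)|\le C|b|$ and $\int\zeta_k\,du=Y/2$, inequality (\ref{main1}) gives $S_n[\omega_k]=Y^2/8\pi^2+O(Y)$. With the cutoff (\ref{cutoff}) and $\epsilon^{-2}=F(\Lambda^2)$ we find
\begin{equation}
S_n=A(\Sigma)\Big(\frac{\Lambda^6}{96\pi^3M^4}+O\Big(\frac{\Lambda^4}{M^2}\Big)\Big)
\simeq\frac{A(\Sigma)M^2}{12\pi^3}\,\ln^3\frac1{m\epsilon}\,.
\end{equation}
The leading term is independent of $n$, and it has one more power of the logarithm than (\ref{NS}).

\section{Conclusions}

Our findings are as follows.

\begin{itemize}
\item For each transverse mode, the vacuum entropy across a plane equals $\int\kappa_n(\zeta)\,d\ln p$ up to an error controlled by the total variation of the running exponent $\zeta$. This holds for every admissible dispersion relation, on the lattice as well as in the continuum, and for every finite R\'enyi index $n>1/2$.

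\item The von Neumann coefficient is (\ref{kappa1}). It is the sum of $z^2/8$ and a periodic function of $z$. The linear law conjectured in \cite{NS} is too large for $0<z<1$ and too small for $z>1$. The entropy of the theory (\ref{prop}) thus differs from the conical entropy of the Lorentz invariant theory with the same $F$.

\item In two dimensions, for $Z$ of bounded variation, the entropy is UV finite exactly when (\ref{finite}) holds. In four dimensions the logarithmic term is given by (\ref{log4}) for every positive polynomial $F$, and an exponential $F$ leads to a $\ln^3\epsilon$ divergence in the regularization (\ref{cutoff}).
\end{itemize}

We have treated a single flat entangling surface. Finite intervals, curved surfaces and the indices $n\le1/2$ are not covered by our proof.

\appendix

\section{Some integrals}

We use the formula
\begin{equation}\label{basic}
\int_{-\infty}^\infty\frac{dt}{2\pi}\,\ln\Big(1-\frac{y^2}{\cosh^2\pi t}\Big)=-\frac{\arcsin^2y}{\pi^2}\,,
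\end{equation}
valid for $-1<y<1$ and, by analytic continuation, for imaginary $y$. To check it, differentiate in $y$ and substitute $s=\tanh\pi t$. The left side becomes
\[
-\frac y{\pi^2}\int_{-1}^1\frac{ds}{1-y^2+y^2s^2}=-\frac{2\arcsin y}{\pi^2\sqrt{1-y^2}}\,.
\]
Exponents of this type also occur in determinants of truncated Hankel matrices \cite{FG}.

For integer $n$, factorize the numerator in (\ref{g}) over the roots of unity. Since $|1+\gamma-e^{2\pi ij/n}(1-\gamma)|^2=4(1-\sigma^2\cos^2\frac{\pi j}n)$, we get
\[
g_n(\sigma)=\frac1{2(n-1)}\sum_{j=1}^{n-1}\ln\Big(1-\sigma^2\cos^2\frac{\pi j}n\Big)\,.
\]
Together with (\ref{basic}) this gives (\ref{kappan}).

For $n=1$,
\begin{align}
g_1(\sigma)&=\frac{(1+\gamma)\ln(1+\gamma)-(1-\gamma)\ln(1-\gamma)}{2\gamma}-\ln2\nonumber\\
&=\frac12\int_0^1dy\,\ln\frac{1-\gamma^2y^2}{1-y^2}
=\frac12\int_0^\infty\frac{d\tau}{\cosh^2\tau}\,\ln\big(1+\sigma^2\sinh^2\tau\big)\,,\label{g1}
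\end{align}
where $y=\tanh\tau$. By (\ref{basic}),
\[
I_1(b)=\frac1{2\pi^2}\int_0^\infty\frac{d\tau}{\cosh^2\tau}\,\arsinh^2(b\sinh\tau)\,.
\]
For $0<b<1$ we differentiate in $b$, substitute $\sinh v=b\sinh\tau$, and integrate by parts:
\begin{align}
I_1'(b)&=\frac b{\pi^2}\int_0^\infty\frac{v\sinh v\,dv}{(b^2+\sinh^2v)^{3/2}}\nonumber\\
&=\frac b{\pi^2(1-b^2)}\int_0^\infty dv\,\Big(\frac{\cosh v}{\sqrt{b^2+\sinh^2v}}-1\Big)
=\frac{b\ln(1/b)}{\pi^2(1-b^2)}\,.\label{I1p}
\end{align}
Since $I_1(0)=0$, it follows that $I_1(b)=\frac1{24}-\frac1{4\pi^2}\Li_2(1-b^2)$. This proves (\ref{kappa1}).

\section{Trace of the operator $g_n(K)$}

Here we prove (\ref{main1}) and (\ref{main3}). The trace norm is denoted by $\|\cdot\|_1$. Constants $C$ may depend on $n$, but never on $\omega$ or on the spectral parameter $\mu$. For $j\in\mathbb Z$, $\chi_j$ is the projector on the interval $j\le u<j+1$.

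\subsection{Two estimates}

{\it i) Decay between different scales.} Let $f(t)$ be analytic and exponentially decaying in the strip $|\Im t|\le c$. Shifting the contour in the Fourier integral gives
\[
\chi_if(D)\chi_j=e^{\mp cu}\,\chi_if(D\pm ic)\chi_j\,e^{\pm cu}\,.
\]
The operator $\chi_if(D\pm ic)\chi_j$ is an integral over $t$ of rank one operators of norm $|f(t\pm ic)|/2\pi$. Choosing the sign according to that of $i-j$, we obtain
\begin{align}
\|\chi_if(D)\chi_j\|&\le e^{c-c|i-j|}\sup_{|\Im t|\le c}|f(t)|\,,\label{dec1}\\
\|\chi_if(D)\chi_j\|_1&\le e^{c-c|i-j|}\max_\pm\int\frac{dt}{2\pi}\,|f(t\pm ic)|\,.\label{dec2}
\end{align}
In particular, $\|\chi_j{\cal G}\|_1\le C$.

\medskip
\noindent{\it ii) Commutators.} We claim that
\begin{equation}\label{commut}
\|[\alpha,e^{\pm i\varphi}]\|_1+\|[\beta,e^{\pm i\varphi}]\|_1\le CV\,.
\end{equation}
We treat $\alpha$; the argument for $\beta$ is identical. Since
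\[
[\alpha,e^{i\varphi}]=i\int_0^1e^{is\varphi}[\alpha,\varphi]\,e^{i(1-s)\varphi}ds\,,
\]
it is enough to bound $\|[\alpha,\varphi]\|_1$. Put $\Theta(u)=\int_{-\infty}^uw(v)\,dv$. By (\ref{phase}), $\varphi(u)=\frac\pi2\int\Theta(u-v)\,d\zeta(v)$. As $\alpha$ commutes with translations,
\[
\|[\alpha,\varphi]\|_1\le\frac\pi2\,V\,\|[\alpha,\Theta]\|_1\,.
\]
It remains to show that the fixed operator ${\cal M}=[\alpha,\Theta]$ is of trace class.

In the $t$-representation its kernel is
\[
{\cal M}(t,t')=\frac{\hat w(t-t')}{2\pi i}\,\frac{\alpha(t)-\alpha(t')}{t-t'}
=\frac{\hat w(t-t')}{2\pi i}\int_0^1\alpha'\big(t'+s(t-t')\big)\,ds\,.
\]
We have $|\alpha'|+|\alpha''|\le Ce^{-\pi|t|}$ and $|\hat w|+|\hat w'|\le C/(1+|t|)$. Let $\ell$ be the distance from $0$ to the segment joining $t$ and $t'$, so that $|t|+|t'|=2\ell+|t-t'|$. Then
\[
|{\cal M}|+|\partial_t{\cal M}|\le\frac{Ce^{-\pi\ell}}{(1+|t-t'|)^2}\le\frac C{(1+|t|+|t'|)^2}\,.
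\]
Now write
\[
{\cal M}=\Big[(1+\partial_t)^{-1}(1+|t|)^{-3/4}\Big]\Big[(1+|t|)^{3/4}(1+\partial_t){\cal M}\Big]\,.
\]
The first factor has the kernel ${\bf 1}_{t>t'}\,e^{-(t-t')}(1+|t'|)^{-3/4}$. The kernel of the second is bounded by $C(1+|t|+|t'|)^{-5/4}$. Both are square integrable, so $\cal M$ is a product of two Hilbert--Schmidt operators. This proves (\ref{commut}).

\subsection{Reduction to a step function}

Moving the phases in (\ref{K}) to the left gives
\begin{equation}\label{KR}
K=(\sin\varphi)\,{\cal G}+R\,,\qquad R=-i[\alpha,e^{i\varphi}]\beta+i[\beta,e^{-i\varphi}]\alpha\,,
\end{equation}
and $\|R\|_1\le CV$ by (\ref{commut}).

Let $b_j=\sin\frac{\pi\zeta(j)}2$ and $b=\sum_jb_j\chi_j$. Then
\begin{equation}\label{bj}
\sum_j|b_{j+1}-b_j|\le\frac\pi2V\,,\qquad\sum_j|b_j|\le\frac\pi2\Big(\int|\zeta|\,du+V\Big)<\infty\,.
\end{equation}
For $j\le u<j+1$, equation (\ref{phase}) implies
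\[
|\sin\varphi(u)-b_j|\le\frac\pi2\int dv\;w(v)\,\Var\big(\zeta;\,[\,j-|v|,\ j+1+|v|\,]\big)\,.
\]
For fixed $v$, each point lies in at most $2|v|+2$ of these intervals. The right side therefore sums over $j$ to at most $CV$. Using $\|\chi_j{\cal G}\|_1\le C$, we arrive at
\begin{equation}\label{KbG}
K=b\,{\cal G}+R'\,,\qquad\|R'\|_1\le CV\,.
\end{equation}
By (\ref{bj}), the operator $b\,\cal G$ is of trace class, and hence so is $K$.

\subsection{A contour representation}

Let $\Omega_\eta$ be the union of two closed triangles with a common vertex at the origin,
\[
\Omega_\eta=\{\mu:\ |\Im\mu|\le\eta|\Re\mu|,\ \ |\Re\mu|\le1+\eta\}\,,
\]
and let $\Gamma$ be its positively oriented boundary.

The function $g_n$ is real analytic on $(0,1]$, endpoint included, because it is even in $\gamma$ and the argument of the logarithm in (\ref{g}) is positive. For $n=1$ this is seen from (\ref{g1}). Near $\sigma=0$ we write $1-\gamma=\sigma^2/(1+\gamma)$. This shows that $g_n$ is analytic for small $\sigma$ with $\Re\sigma>0$. It is $O(|\sigma|^{\min(2,2n)})$ there if $n\ne1$, and $O(|\sigma^2\ln\sigma|)$ if $n=1$. We extend $g_n$ to the left half-plane as an even function. Since $n>\frac12$, there are $\eta,\delta>0$ such that $g_n$ is analytic near $\Omega_\eta\setminus\{0\}$ and $|g_n(\mu)|\le C|\mu|^{1+\delta}$ on $\Omega_\eta$. In particular,
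\begin{equation}\label{gint}
\oint_\Gamma\frac{|g_n(\mu)|}{|\mu|^2}\,|d\mu|<\infty\,.
\end{equation}
By Cauchy's estimate $g_n'$ is bounded on $[-1,1]$, so $I_n$ is Lipschitz.

Cauchy's formula for $g_n(\mu)/\mu$ reads
\begin{equation}\label{Cauchy}
g_n(\sigma)=\frac1{2\pi i}\oint_\Gamma d\mu\,\frac{g_n(\mu)}\mu\,\frac\sigma{\mu-\sigma}\,,\qquad-1\le\sigma\le1\,.
\end{equation}
We also note the elementary bound
\begin{equation}\label{dist}
|\mu-y|\ge|\mu|/C\qquad\text{for }\mu\in\Gamma,\ y\in\Omega_{\eta/2}\,.
\end{equation}
Since $K$ is self-adjoint with spectrum in $[-1,1]$, it implies $\|(\mu-K)^{-1}\|\le C/|\mu|$. It also shows that the integrand of (\ref{Cauchy}) is at most $C|\sigma||g_n(\mu)|/|\mu|^2$. The contour integral may therefore be interchanged with the sums and $t$-integrals below.

\subsection{The resolvent}

For $|\Im t|<\frac12$ we have
\[
|\arg{\cal G}(t)|\le\pi|\Im t|\,,\qquad|{\cal G}(t)|\le\frac1{\cos(\pi\Im t)\cosh(\pi\Re t)}\,.
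\]
We can thus fix $c>0$, depending only on $\eta$, such that $b_j{\cal G}(t)\in\Omega_{\eta/2}$ for $|\Im t|\le c$. For $\mu\in\Gamma\setminus\{0\}$ define
\begin{equation}
r_j(t)=\frac\mu{\mu-b_j{\cal G}(t)}\,,\qquad Q=\sum_jr_j(D)\,\chi_j\,.
\end{equation}
By (\ref{dist}), $|r_j|\le C$ throughout the strip. Applying (\ref{dec1}) to $r_j-1=b_j{\cal G}r_j/\mu$ and using Schur's test, we get $\|Q\|\le C$. By (\ref{dec2}) and (\ref{bj}), $Q-1$ is of trace class, and
\begin{equation}\label{TrQ}
\Tr(Q-1)=\sum_j\int\frac{dt}{2\pi}\,\frac{b_j{\cal G}(t)}{\mu-b_j{\cal G}(t)}\,.
\end{equation}

Since $(\mu-b_j{\cal G})r_j=\mu$, equation (\ref{KbG}) gives
\[
(\mu-K)Q=\mu-E-R'Q\,,\qquad E=\sum_{i,j}(b_i-b_j)\,\chi_i\,({\cal G}r_j)(D)\,\chi_j\,.
\]
From (\ref{dec2}) and (\ref{bj}),
\[
\|E\|_1\le C\sum_{i,j}|b_i-b_j|\,e^{-c|i-j|}\le C\sum_{l\in\mathbb Z}|l|e^{-c|l|}\sum_j|b_{j+1}-b_j|\le CV\,.
\]
Multiplying by $(\mu-K)^{-1}$, we find
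\begin{equation}\label{res}
\Big\|\frac K{\mu-K}-(Q-1)\Big\|_1=\big\|(\mu-K)^{-1}(E+R'Q)\big\|_1\le\frac{CV}{|\mu|}\,.
\end{equation}
We take the trace of the operator on the left, multiply by $g_n(\mu)/2\pi i\mu$, and integrate over $\Gamma$. By (\ref{Cauchy}), (\ref{TrQ}) and (\ref{gint}),
\[
\Big|\Tr g_n(K)-\sum_jI_n(b_j)\Big|\le CV\,.
\]
Finally, $I_n$ is Lipschitz, so $\sum_jI_n(b_j)$ differs from $\int I_n(\sin\frac{\pi\zeta}2)\,du$ by at most $CV$. Together with (\ref{g}) this proves (\ref{main1}).

\subsection{Dependence on the dispersion relation}

Let $\Delta=\int|\zeta-\tilde\zeta|\,du+\Var(\zeta-\tilde\zeta)$ and $\vartheta=\varphi-\tilde\varphi$. From (\ref{S2}) and $|\zeta|\le V/2$,
\[
|S_2[\omega]-S_2[\tilde\omega]|\le C(V+\tilde V)\Delta\,.
\]
Convolution with $w$ increases neither the $L^1$ norm nor the total variation. Hence $\sum_j\sup_{[j,j+1)}|\vartheta|\le C\Delta$, which gives $\|(\sin\varphi-\sin\tilde\varphi){\cal G}\|_1\le C\Delta$. Next,
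\[
[\alpha,e^{i\varphi}-e^{i\tilde\varphi}]=[\alpha,e^{i\tilde\varphi}]\,(e^{i\vartheta}-1)+e^{i\tilde\varphi}\,[\alpha,e^{i\vartheta}]\,.
\]
Applying (\ref{commut}) to $\tilde\zeta$ and to $\zeta-\tilde\zeta$ bounds the trace norm of this operator by $C(1+\tilde V)\Delta$. The commutator with $\beta$ is treated in the same way. By (\ref{KR}), $\|K-\tilde K\|_1\le C(1+\tilde V)\Delta$. The resolvent identity, with (\ref{Cauchy}) and (\ref{gint}), then gives
\[
|\Tr g_n(K)-\Tr g_n(\tilde K)|\le C\,\|K-\tilde K\|_1\oint_\Gamma\frac{|g_n(\mu)|}{|\mu|^2}\,|d\mu|\le C(1+\tilde V)\Delta\,.
\]
This proves (\ref{main3}).

\end{document}
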